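# A short proof of the truncated second main theorem for semi-abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the Noguchi–Winkelmann–Yamanoi second main theorem with truncation level one. It covers all jet lifts, all reduced subvarieties, and the assertions about compactifications. We work over the differential field of small functions, where the theorem follows from two elementary lemmas: a linear-algebra count and a Wronskian argument. The analytic inputs are the first main theorem and the classical lemma on the logarithmic derivative.

## 1. Introduction

Let $A$ be a semi-abelian variety of dimension $n\ge1$, that is, an extension of an abelian variety by a torus $(\mathbb C^*)^t$. Let $f:\mathbb C\to A$ be a holomorphic curve with Zariski dense image. Write $T(r)$ for its order function with respect to an ample line bundle on a projective compactification of $A$. Let $X_k(f)\subset J_k(A)$ be the Zariski closure of the image of the $k$-jet lift $J_k(f)$.

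The sign $\|$ means that an inequality holds for all $r>1$ outside a set of finite measure, which may depend on $\varepsilon$.

**Theorem** (Noguchi–Winkelmann–Yamanoi [NWY08]). *Let $k\ge0$, and let $Z\subsetneq X=X_k(f)$ be a nonempty reduced closed subvariety, possibly reducible.*

**(i)** *There is a projective compactification $\bar X$ of $X$ such that the closure $\bar Z$ of $Z$ satisfies, for every $\varepsilon>0$,*
$$T(r;\omega_{\bar Z,J_k(f)})\le N_1(r;J_k(f)^*Z)+\varepsilon T(r)\quad\|.$$

**(ii)** *If $\operatorname{codim}_XZ\ge2$, then moreover, for every $\varepsilon>0$,*
$$T(r;\omega_{\bar Z,J_k(f)})\le\varepsilon T(r)\quad\|.$$

**(iii)** *If $k=0$, the compactification of $X=A$ can be chosen smooth, equivariant and independent of $f$. If $Z=D$ is a divisor, it can be chosen so that also, for every $\varepsilon>0$,*
$$T_f(r;L(\bar D))\le N_1(r;f^*D)+\varepsilon T_f(r;L(\bar D))\quad\|.$$

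### Previous work

The theorem with a finite truncation level is due to Siu–Yeung [SY] for abelian varieties. It was proved in [NWY02] for semi-abelian varieties, under a condition at the boundary. Yamanoi [Y] reached level one for abelian varieties, and [NWY08] proved the full statement.

The only earlier proof of the full statement that I know is that of [NWY08], also presented in [NW, Chapter 6]. Z. Wang's recent extension of the divisor case to maps from $\mathbb C^p$ [W] follows the same method.

For tori and $k=0$ there is a second route. Levin–Wang [LW] proved a gcd estimate, and Guo–Sun–Wang [GSW] combined it with a second main theorem for moving hypersurfaces.

### What is new

The contribution of this paper is the proof. It replaces the stages of [NWY08] as follows.

| Stage in [NWY08] | Here |
|---|---|
| Auxiliary divisors built from nonreduced contact schemes, desingularization, flatness and cohomology and base change, with induction on $\dim Z$ | Rank–nullity in a ring of meromorphic functions (Lemma 1) |
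| Reduction to a product $A=B\times C$, using minimal subgroups, lifting of curves and the logarithmic Bloch–Ochiai theorem | Not needed |
| Logarithmic jets of jet spaces, boundary strata, and a foliation argument for tangencies | One Wronskian lemma and its consequences (Lemma 2, Proposition 3) |
| Stratified relative compactifications, based on a theorem of Vojta | One explicit blow-up for (i), and one for (iii) |

Lemma 1 involves no group: it is a gcd estimate for any polynomial differential system with small coefficients. All $k$ and all $Z$ are treated at once. No second main theorem, gcd theorem or degeneracy theorem is assumed.

Several ideas are borrowed.

- Exploiting codimension two through an auxiliary function with high contact along the curve is Yamanoi's idea [Y].
- For tori, the derivation $\delta$ of §4 and its use for multiple zeros appear in [GSW], and earlier over function fields in [CZ].
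- Lemma 2 is a form of the torsor argument of Kolchin's differential Galois theory (compare [PS, §1.4] and [Kov]).
- Step 1 of §5 uses logarithmic derivatives as in [NWY02].
- Lemma 5 adapts Lefschetz's classical argument on $|3D|$.

## 2. Tools and notation

The facts in §2.1 and §2.2 are textbook material; see [NW, Chapters 1–2].

### 2.1. Weil functions

An ideal sheaf $\mathcal I$ on a projective variety $Y$, possibly singular, has a Weil function $\lambda_{\mathcal I}:Y\to[0,\infty]$. If $G_1,\dots,G_s$ generate $\mathcal I$ on an affine open set, then $\lambda_{\mathcal I}=-\log\max|G_\nu|+O(1)$ on each compact subset of that open set. Up to bounded functions, Weil functions commute with pull-back and satisfy
$$\lambda_{\mathcal I\mathcal J}=\lambda_{\mathcal I}+\lambda_{\mathcal J},\qquad \lambda_{\mathcal I+\mathcal J}=\min(\lambda_{\mathcal I},\lambda_{\mathcal J}),\qquad \mathcal I\subset\mathcal J\ \Rightarrow\ \lambda_{\mathcal J}\le\lambda_{\mathcal I}.\tag{1}$$

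Let $W$ be the subscheme defined by $\mathcal I$, and let $g:\mathbb C\to Y$ be a holomorphic curve not contained in $W$. The proximity function $m_g(r;W)$ is the mean of $\lambda_{\mathcal I}\circ g$ on $|z|=r$. The divisor $g^*W$ has multiplicity $\min_\nu\operatorname{ord}_z(G_\nu\circ g)$ at $z$.

We write $N(r;\cdot)$ for the counting function of a divisor or a discrete set in $\mathbb C$, and $N_l$ for its truncation at level $l$. The first main theorem says that
$$T(r;\omega_{W,g})=m_g(r;W)+N(r;g^*W)+O(1).\tag{2}$$
The reader may take (2) as the definition of its left side. For a Cartier divisor $W$, it equals $T_g(r;L(W))+O(1)$.

### 2.2. Meromorphic functions

Let $\mathcal M$ be the field of meromorphic functions on $\mathbb C$, with Nevanlinna characteristic $T(r,u)$. For $u\neq0$, the zeros and the poles of $u$ each have counting function at most $T(r,u)+O(1)$. The lemma on the logarithmic derivative states that
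$$m(r,u^{(j)}/u)=O(\log r+\log^+T(r,u))\quad\|.\tag{3}$$

If $P=\sum_{|\alpha|\le q}c_\alpha u_1^{\alpha_1}\cdots u_p^{\alpha_p}$ with $c_\alpha,u_i\in\mathcal M$, then estimating absolute values and pole orders pointwise gives
$$T(r,P)\le q\sum_iT(r,u_i)+\sum_\alpha T(r,c_\alpha)+O(1).\tag{4}$$

Let $L$ be a line bundle on a projective compactification of $A$. If $\phi$ is a ratio of two sections of $L$, then $T(r,\phi\circ f)\le T_f(r;L)+O(1)$. Hence $T(r,\phi\circ f)=O(T(r))$ for every $\phi\in\mathbb C(A)$. Conversely, $T(r)=O(\sum_jT(r,\phi_j\circ f))$ whenever the $\phi_j$ generate $\mathbb C(A)$. Therefore
$$T(r)=O(T_f(r;L))\quad\text{if the ratios of sections of $L$ generate $\mathbb C(A)$.}\tag{5}$$

### 2.3. Small functions

Write $S(r)$ for any quantity that is $O(\log r+\log^+T(r))$ outside a set of finite measure. Every algebraic morphism $\mathbb A^1\to A$ is constant, so some $\phi\circ f$ is transcendental. Hence $\log r=o(T(r))$, and $S(r)\le\varepsilon T(r)\ \|$ for every $\varepsilon>0$. Put
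$$K=\{c\in\mathcal M: T(r,c)=S(r)\}.$$
This is a field containing $\mathbb C$. By (3), it is closed under differentiation.

Let $\partial_1,\dots,\partial_n$ be a basis of invariant vector fields on $A$, with dual forms $\omega_1,\dots,\omega_n$. Define entire functions $w_i$ by $f^*\omega_i=w_i\,dz$. We recall why
$$w_1,\dots,w_n\in K.\tag{6}$$

Compactifying the torus fibres of $A$ by $(\mathbb P^1)^t$ gives a smooth projective equivariant compactification $\hat A$. Locally over the abelian quotient, $\omega_i$ is a combination of the forms $dx_j/x_j$ in the fibre coordinates and a holomorphic form on the base. So near any point of $\hat A$ it is a combination, with bounded coefficients, of forms $d\phi/\phi$ with $\phi\in\mathbb C(A)^*$. By compactness, there is a finite set of such $\phi$ for which
$$|w_i|\le C\sum_\phi\left|\frac{(\phi\circ f)'}{\phi\circ f}\right|.$$
Since $w_i$ is entire, (3) gives (6).

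The forms $\omega_i$ identify $J_k(A)$ with $A\times\mathbb C^{nk}$, with $A$ acting on the first factor. In these coordinates,
$$J_k(f)=(f,y),\qquad y=(w_i^{(j)})_{1\le i\le n,\ 0\le j<k}.$$
All we shall use about $y$ is that its coordinates are entire and lie in $K$.

### 2.4. Algebraic facts

We put $\dim\emptyset=-\infty$, and likewise for the zero ring. Besides basic facts on dimension, blow-ups, Picard varieties and quotient groups, we use the following.

- In a finitely generated algebra of Krull dimension $d$ over a field, the monomials of degree at most $q$ in fixed generators span a space of dimension $\asymp q^d$ as $q\to\infty$ (the Hilbert function).
- For schemes of finite type over a field of characteristic zero, dimension and reducedness are unchanged by field extension.
- A complex projective variety with an algebraic group action has an equivariant projective resolution that is an isomorphism over its smooth locus [Kol, 3.9.1 and 3.36]. This is used only for (iii).

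## 3. Common zeros in codimension two

**Lemma 1.** *Let $u_1,\dots,u_p\in\mathcal M$ satisfy $T(r,u_i)=O(T(r))$, and suppose that the ring $R=K[u_1,\dots,u_p]\subset\mathcal M$ is closed under differentiation. Let $I=(g_1,\dots,g_s)$ be an ideal of $R$ with*
$$\dim R/I\le\dim R-2.$$
*Let $E\subset\mathbb C$ be the set of points where all $u_i$ are finite and all $g_\nu$ vanish. Then $N(r;E)\le\varepsilon T(r)\ \|$ for every $\varepsilon>0$.*

*Proof.* The set $E$ is discrete because $I\ne0$. Put $d=\dim R$, and let $R_q$ be the $K$-span of the monomials of degree at most $q$ in the $u_i$. There are constants $C_1,C_2>0$ such that, for $q\ge1$,
$$\dim_KR_q\ge C_1q^d,\qquad \dim_K R_q/(R_q\cap I)\le C_2q^{d-2}.$$
Choose $a\geq 1$ with $u_i'\in R_a$ for all $i$. Then differentiation maps $R_q$ into $R_{q+a}$.

Fix a positive integer $M$, and put
$$W_j=\{P\in R_q: P,P',\dots,P^{(j-1)}\in I\},\qquad W_0=R_q.$$
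By Leibniz's rule, $W_j$ is a $K$-subspace, and $(cP)^{(j)}\equiv cP^{(j)}\pmod I$ for $c\in K$ and $P\in W_j$. Thus the map
$$W_j\to R/I,\qquad P\mapsto P^{(j)}\bmod I,$$
is $K$-linear, with kernel $W_{j+1}$. For $j<Mq$, its image lies in the image of $R_{(1+aM)q}$. Hence
$$\dim_KW_{Mq}\ge C_1q^d-Mq\cdot C_2\big((1+aM)q\big)^{d-2}.$$
The right side is positive for large $q$. Fix such a $q$ and a nonzero $P\in W_{Mq}$.

Each of $P,P',\dots,P^{(Mq-1)}$ has the form $\sum_\nu Q_\nu(u_1,\dots,u_p)g_\nu$, where the $Q_\nu$ are polynomials over $K$. Only finitely many coefficients occur in these expressions, and their poles have counting function $S(r)$. At every point of $E$ other than these poles, $P$ vanishes to order at least $Mq$. Since $P$ is a nonzero meromorphic function, (4) gives
$$Mq\,N(r;E)\le T(r,P)+S(r)\le q\sum_iT(r,u_i)+S(r).$$
Divide by $Mq$. Since $M$ was arbitrary, the lemma follows. ∎

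## 4. Translation by $f$

Fix a smooth projective equivariant compactification $\bar A$ of $A$. Subscripts $K$ and $\mathcal M$ denote extension of scalars.

A holomorphic curve $g$ in a quasi-projective variety defines an $\mathcal M$-valued point of that variety, by $\phi\mapsto\phi\circ g$. This point lies over the generic point of the Zariski closure of $g(\mathbb C)$, and the construction commutes with morphisms. In particular $f\in A(\mathcal M)$, so $f$ acts on $A_{\mathcal M}$ and on $\bar A_{\mathcal M}$.

By equivariance, the $\partial_i$ extend to regular vector fields on $\bar A$. Let $\partial_z$ denote differentiation of the scalars. By (6),
$$\delta=\partial_z+\sum_iw_i\partial_i$$
is a derivation of the structure sheaf of $\bar A_K$, and also of $\bar A_{\mathcal M}$.

Let $U\subset\bar A$ be a nonempty affine open set. For $P=\sum c_i\phi_i\in K\otimes_{\mathbb C}\mathcal O(U)$, put $P(f)=\sum c_i\cdot(\phi_i\circ f)\in\mathcal M$. The chain rule gives
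$$P(f)'=(\delta P)(f).\tag{7}$$

**Lemma 2.** *Let $\Omega$ be $A$ or $\bar A$. Let $W\subset\Omega_K$ be a closed subscheme whose ideal sheaf is stable under $\delta$. Then there is a closed subscheme $B\subset\Omega$, defined over $\mathbb C$, such that $W_{\mathcal M}=f\cdot B_{\mathcal M}$.*

*Proof.* Let $\tau$ be the automorphism of $\Omega_{\mathcal M}$ given by the action of $f$. Regard rational functions on $\Omega_{\mathcal M}$ as meromorphic functions $P(z,x)$ on $\mathbb C\times A$. Then $(\tau^*P)(z,x)=P(z,f(z)+x)$, and the chain rule gives
$$\partial_z\circ\tau^*=\tau^*\circ\delta.$$
So the ideal sheaf of $\tau^{-1}(W_{\mathcal M})$ is stable under $\partial_z$.

Let $\mathfrak a\subset\mathcal M\otimes\mathcal O(U)$ be this ideal over an affine open set $U\subset\Omega$. Write an element of $\mathfrak a$ as $\sum_{i=1}^sc_i\phi_i$, with $\phi_i\in\mathcal O(U)$ and with $c_i\in\mathcal M$ linearly independent over $\mathbb C$. Then
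$$\sum_{i=1}^sc_i^{(j)}\phi_i\in\mathfrak a\qquad(0\le j<s).$$
The Wronskian $\det(c_i^{(j)})$ is a nonzero element of the field $\mathcal M$, so each $\phi_i$ lies in $\mathfrak a$.

Thus $\mathfrak a$ is generated by $\mathfrak a\cap\mathcal O(U)$. These contracted ideals are compatible with localization, and they define $B$. ∎

Let $Z^*$ be the reduced closure of $Z$ in $\bar A\times\mathbb P^{nk}$, and let $\mathcal I$ be its ideal sheaf. For each nonempty affine open set $U\subset\bar A$, choose generators $G_1,\dots,G_s$ of $\mathcal I$ on $U\times\mathbb C^{nk}$. Substituting $y$ gives elements $G_\nu(\cdot,y)\in K\otimes\mathcal O(U)$. Put
$$R_U=\{P(f):P\in K\otimes\mathcal O(U)\}\subset\mathcal M,\qquad g_\nu=G_\nu(f,y)\in R_U.$$
By (7), the ring $R_U$ is closed under differentiation.

**Proposition 3.**

**(a)** *There is an ideal sheaf $\mathcal J$ on $\bar A$, equal to the unit ideal on $A$, with the following property. For every $U$ and every $H\in\mathcal J(U)$, the function $H\circ f$ lies in the ideal of $R_U$ generated by all the $g_\nu^{(j)}$, $j\ge0$. If $k=0$ and $Z^*$ contains no $A$-orbit, one can take $\mathcal J=\mathcal O_{\bar A}$.*

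**(b)** *If $U\subset A$, the ideal $I=(g_1,\dots,g_s)$ of $R_U$ is radical, and*
$$\dim R_U/I\le\dim R_U-\operatorname{codim}_XZ.$$

**(c)** *If $U\subset A$, the ideal $I_1=(g_1,\dots,g_s,g_1',\dots,g_s')$ satisfies*
$$\dim R_U/I_1\le\dim R_U-2.$$

*Proof.* **(a)** The $G_\nu(\cdot,y)$ define the fibre of $Z^*$ over the $K$-point $y$. The elements $\delta^j(G_\nu(\cdot,y))$, $j\geq0$, generate the smallest $\delta$-stable ideal sheaf containing the ideal of that fibre. Let $W\subset\bar A_K$ be the subscheme they define.

By Lemma 2, $W_{\mathcal M}=f\cdot B_{\mathcal M}$ for some $B\subset\bar A$. For every $b\in B(\mathbb C)$, the curve $(f\cdot b,y)$ therefore lies in $Z^*$. If $b\in A$, taking Zariski closures gives $X+b\subset Z$. This is impossible because $\dim Z<\dim X$.

So $B$, and hence $W$, is supported in the boundary. By the Nullstellensatz, some power $\mathcal J$ of the ideal of $\bar A\setminus A$ is contained in the ideal of $W$. Evaluating at $f$ and using (7) gives the first assertion.

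If $k=0$, the density of $f(\mathbb C)$ gives $A\cdot b\subset Z^*$ for every $b\in B(\mathbb C)$. So if $Z^*$ contains no orbit, then $B$ and $W$ are empty, and $\mathcal J=\mathcal O_{\bar A}$ works.

**(b)** Let $V\subset A_K$ be the Zariski closure of the point $f$ over $K$. Its ideal on $U_K$ is the kernel of $P\mapsto P(f)$. Thus $V$ is integral and $V\cap U_K=\operatorname{Spec}R_U$.

By (7), the ideal of $V$ is $\delta$-stable. Lemma 2 gives a new subscheme $B\subset A$ with
$$V_{\mathcal M}=f+B_{\mathcal M}.$$
Since $V$ is reduced, so is $B$, and $\dim B=\dim V=\dim R_U$.

Let $b\in B(\mathbb C)$. The point $f+b$ lies in $V_{\mathcal M}$, so it satisfies every equation over $K$ that $f$ satisfies. In particular, the curve $(f+b,y)$ lies in $X$. Hence $X+b\subset X$. Equality holds because both are irreducible of the same dimension. Since $Z\times B$ is reduced, we obtain a morphism
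$$\mu:Z\times B\to X,\qquad(\zeta,b)\mapsto\zeta-b.$$
Its generic fibre is reduced, being a localization of $Z\times B$. It has dimension at most
$$\dim Z+\dim B-\dim X=\dim R_U-\operatorname{codim}_XZ.$$

The point $(f,y)\in X(\mathcal M)$ lies over the generic point of $X$. So the fibre of $\mu$ over $(f,y)$ is also reduced and satisfies the same bound.

This fibre is the subscheme of $B_{\mathcal M}$ defined by the condition $(f+b,y)\in Z$. Translation by $f$ identifies it with the subscheme of $V_{\mathcal M}$ defined by $(x,y)\in Z$. The part of the latter over $U$ is $\operatorname{Spec}\big((R_U/I)\otimes_K\mathcal M\big)$. This proves (b).

**(c)** By (b), $\dim R_U/I\le\dim R_U-1$. It therefore suffices to show that no minimal prime $\mathfrak p$ of $I$ contains $I_1$.

Suppose that $I_1\subset\mathfrak p$, and let $v\in\mathfrak p$. Since $I$ is radical, there is $h\notin\mathfrak p$ with $hv\in I$. Then
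$$h'v+hv'=(hv)'\in I_1\subset\mathfrak p,$$
so $v'\in\mathfrak p$. Thus $\mathfrak p$ is closed under differentiation, and it contains all the $g_\nu^{(j)}$. But $U\subset A$, so by (a) these generate the unit ideal. This is a contradiction. ∎

## 5. Proof of (i) and (ii)

Keep the notation of §4, and let $\mathcal J$ be as in Proposition 3(a). Let $e(z)$ be the multiplicity of $J_k(f)^*Z$ at $z$. If $f(z)\in U$, then $e(z)=\min_\nu\operatorname{ord}_zg_\nu$.

### Step 1. Proximity and high multiplicities

We show that
$$\frac1{2\pi}\int_{|z|=r}\big(\lambda_{\mathcal I}(f,y)-\lambda_{\mathcal J}(f)\big)^+\,d\theta=S(r),\tag{8}$$
and that for some integer $l\ge1$,
$$N(r;J_k(f)^*Z)\le N_l(r;J_k(f)^*Z)+S(r).\tag{9}$$

Cover $\bar A$ by finitely many compact sets $F$, each contained in an affine open set $U$. On each $U$, choose generators $H_i$ of $\mathcal J$ and put $h_i=H_i\circ f$. Proposition 3(a) gives identities
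$$h_i=\sum_\nu\sum_{j=0}^lQ_{i\nu j}(f)\,g_\nu^{(j)},\qquad Q_{i\nu j}\in K\otimes\mathcal O(U),\tag{10}$$
with one $l\ge1$ for all the charts. We omit any $g_\nu$ that is identically zero. Write each $Q_{i\nu j}$ as a finite sum of terms $c\phi$, with $c\in K$ and $\phi\in\mathcal O(U)$. Let $\Gamma\subset K$ be the finite set of all the coefficients $c$, for all the charts.

Suppose that $f(z)\in F$. The functions $\phi$ are bounded on $F$. So, away from a discrete set of $z$, (10) gives
$$\log\frac{\max_i|h_i|}{\max_\nu|g_\nu|}\le\sum_{c\in\Gamma}\log^+|c|+\sum_{\nu,j}\log^+\left|\frac{g_\nu^{(j)}}{g_\nu}\right|+O(1).\tag{11}$$
At the same points we have
$$\lambda_{\mathcal J}(f)=-\log\max_i|h_i|+O(1),$$
$$\lambda_{\mathcal I}(f,y)\le-\log\max_\nu|g_\nu|+O(1+\log^+|y|).$$
For the last inequality, homogenize $G_\nu$ in the jet variables. This gives a section of a twist of $\mathcal I$ on $U\times\mathbb P^{nk}$, whose norm is $O(\exp(-\lambda_{\mathcal I}))$ on the compact set $F\times\mathbb P^{nk}$.

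Thus the integrand in (8) is at most the sum over all charts of the right sides of (11), plus $O(1+\log^+|y|)$. The elements of $\Gamma$ and the coordinates of $y$ lie in $K$, and $T(r,g_\nu)=O(T(r))\ \|$. So (8) follows from (3).

For (9), fix $z$ and a chart with $f(z)\in F$. Since $f(z)\in A$, some $h_i$ does not vanish at $z$. Comparing orders in (10) gives
$$(e(z)-l)^+\le\sum_{c\in\Gamma}(-\operatorname{ord}_zc)^+.$$
The right side has counting function $S(r)$, which proves (9).

### Step 2. The compactification

Let $X^*$ be the closure of $X$ in $\bar A\times\mathbb P^{nk}$, and pull $\mathcal I$ and $\mathcal J$ back to it. Define $\bar X$ to be the blow-up of $X^*$ along $\mathcal I+\mathcal J$. This ideal is the unit ideal on $X$, so $\bar X$ is a projective compactification of $X$.

The ideal $\mathcal E=(\mathcal I+\mathcal J)\mathcal O_{\bar X}$ is invertible and contains $\mathcal I\mathcal O_{\bar X}$. Hence $\mathcal I\mathcal O_{\bar X}=\mathcal E\mathcal R$ for an ideal sheaf $\mathcal R$. On $X$, the sheaf $\mathcal R$ is the ideal of $Z$. So $\mathcal R$ is contained in the ideal of $\bar Z$. By (1), up to bounded functions on $X\setminus Z$,
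$$\lambda_{\bar Z}\le\lambda_{\mathcal R}=\lambda_{\mathcal I}-\min(\lambda_{\mathcal I},\lambda_{\mathcal J})=(\lambda_{\mathcal I}-\lambda_{\mathcal J})^+.$$
So (8) gives $m_{J_k(f)}(r;\bar Z)=S(r)$.

Put $E_j=\{z:e(z)\ge j\}$. Combining this estimate with (2) and (9), we get
$$T(r;\omega_{\bar Z,J_k(f)})\le N(r;E_1)+(l-1)N(r;E_2)+S(r).\tag{12}$$
Here $N(r;E_1)=N_1(r;J_k(f)^*Z)$.

### Step 3. Truncation to level one

Cover $A$ by finitely many nonempty affine open sets $U\subset A$. On each, choose generators $\phi_i$ of the algebra $\mathcal O(U)$ and put $u_i=\phi_i\circ f$. Then $R_U=K[u_1,\dots,u_p]$ and $T(r,u_i)=O(T(r))$.

If $z\in E_2$ and $f(z)\in U$, then the $u_i$ are finite at $z$, and all the $g_\nu$ and $g_\nu'$ vanish there. By Proposition 3(c), Lemma 1 applies to the ideal $I_1$. Summing over the cover gives
$$N(r;E_2)\le\varepsilon T(r)\quad\|$$
for every $\varepsilon>0$. Since $l$ does not depend on $\varepsilon$, (12) proves (i).

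If $\operatorname{codim}_XZ\ge2$, then by Proposition 3(b), Lemma 1 also applies to $I$. In the same way, $N(r;E_1)\le\varepsilon T(r)\ \|$ for every $\varepsilon>0$. Now (12) proves (ii). ∎

## 6. Proof of (iii)

Let $k=0$, so that $X=A$.

**Lemma 4.** *There is a smooth projective equivariant compactification $\bar A$, depending only on $A$ and $Z$, in which the closure $\bar Z$ contains no $A$-orbit.*

*Proof.* Let $\mathcal I$ be the ideal of the closure of $Z$ in the compactification $\hat A$ of §2.3. The coherent ideal $\sum_{a\in A}a^*\mathcal I$ is $A$-invariant. It is the unit ideal on $A$, because $Z\ne A$. Blow it up, and let $\bar A$ be an equivariant resolution of the result.

On $\bar A$, this ideal pulls back to an invariant invertible ideal $\mathcal E$. As before, $\mathcal I\mathcal O_{\bar A}=\mathcal E\mathcal R$, where $\mathcal R$ vanishes on $\bar Z$. Summing over all translates gives $\mathcal E=\mathcal E\sum_aa^*\mathcal R$, and hence $\sum_aa^*\mathcal R=\mathcal O_{\bar A}$. So the zero set of $\mathcal R$ contains no orbit, and neither does $\bar Z$. ∎

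Run §4 and §5 with any $\bar A$ in which $\bar Z$ contains no orbit. Proposition 3(a) allows $\mathcal J=\mathcal O_{\bar A}$. The blow-up in Step 2 is then trivial, and $\bar X=\bar A$. With Lemma 4, this proves the first assertion of (iii).

Now let $Z=D$ be a divisor. We have shown that on such an $\bar A$, for every $\varepsilon>0$,
$$T_f(r;L(\bar D))\le N_1(r;f^*D)+\varepsilon T(r)\quad\|.\tag{13}$$
It remains to replace $T(r)$ by $T_f(r;L(\bar D))$. Put $\Sigma=\{a\in A:D+a=D\}$.

**Lemma 5.** *If $\Sigma=\{0\}$, then $T(r)=O(T_f(r;L(\bar D)))$.*

*Proof.* Write $\bar D_a$ for the translate of $\bar D$ by $a\in A$. The map $a\mapsto[\bar D_a-\bar D]$ is a morphism from $A$ to the abelian variety $\operatorname{Pic}^0(\bar A)$, and it sends $0$ to $0$. Abelian varieties contain no rational curves, so it factors through the abelian quotient of $A$. A morphism of abelian varieties that preserves $0$ is a homomorphism [M, §4]. Hence
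$$\bar D_a+\bar D_b+\bar D_{-a-b}\sim3\bar D\qquad(a,b\in A).$$

Let $x\ne x'$ be points of $A$. The divisors $D+(x'-x)$ and $D$ are distinct and have the same number of components. So there is $v\in D$ with $v+x'-x\notin D$. For $a=x-v$, the divisor $\bar D_a$ contains $x$ but not $x'$. For general $b$, neither $\bar D_b$ nor $\bar D_{-a-b}$ contains $x'$.

Thus some member of $|3\bar D|$ contains $x$ but not $x'$. This linear system therefore defines an injective morphism on $A$. In characteristic zero, such a morphism is birational onto its image. Now apply (5) to $L(3\bar D)$. ∎

If $\Sigma=\{0\}$, then (13) and Lemma 5 finish the proof.

In general, let $\pi:A\to A_1=A/\Sigma$ be the quotient map. Then $A_1$ is semi-abelian of positive dimension, and $D=\pi^*D_1$ for a reduced divisor $D_1$ with trivial stabilizer. Choose $\bar A_1$ for $D_1$ by Lemma 4. Let $\bar A$ be an equivariant resolution of the closure of the graph of $\pi$ in $\hat A\times\bar A_1$. This compactification is independent of $f$, and $\pi$ extends to an equivariant morphism $\bar\pi:\bar A\to\bar A_1$.

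The map $\bar\pi$ sends orbits onto orbits, so $\bar\pi^*\bar D_1$ contains no orbit. The components of $\bar A\setminus A$ are $A$-invariant, so it contains none of them. Hence $\bar\pi^*\bar D_1=\bar D$. In particular $\bar D$ contains no orbit, and
$$T_f(r;L(\bar D))=T_{\pi\circ f}(r;L(\bar D_1))+O(1),\qquad f^*D=(\pi\circ f)^*D_1.$$
The curve $\pi\circ f$ is Zariski dense in $A_1$. Applying the case of trivial stabilizer to $\pi\circ f$ and $D_1$ gives
$$T_f(r;L(\bar D))\le N_1(r;f^*D)+\varepsilon T_f(r;L(\bar D))\quad\|$$
for every $\varepsilon>0$. This completes the proof of the Theorem. ∎

## References

[CZ] P. Corvaja and U. Zannier, *Some cases of Vojta's conjecture on integral points over function fields*, J. Algebraic Geom. 17 (2008), 295–333.

[GSW] J. Guo, C.-L. Sun and J. T.-Y. Wang, *A truncated second main theorem for algebraic tori with moving targets and applications*, arXiv:2103.16087.

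[Kol] J. Kollár, *Lectures on Resolution of Singularities*, Ann. of Math. Studies 166, Princeton University Press, 2007.

[Kov] J. J. Kovacic, *The differential Galois theory of strongly normal extensions*, Trans. Amer. Math. Soc. 355 (2003), 4475–4522.

[LW] A. Levin and J. T.-Y. Wang, *Greatest common divisors of analytic functions and Nevanlinna theory on algebraic tori*, arXiv:1903.03876.

[M] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[NW] J. Noguchi and J. Winkelmann, *Nevanlinna Theory in Several Complex Variables and Diophantine Approximation*, Grundlehren Math. Wiss. 350, Springer, 2014.

[NWY02] J. Noguchi, J. Winkelmann and K. Yamanoi, *The second main theorem for holomorphic curves into semi-Abelian varieties*, Acta Math. 188 (2002), 129–161.

[NWY08] J. Noguchi, J. Winkelmann and K. Yamanoi, *The second main theorem for holomorphic curves into semi-abelian varieties II*, Forum Math. 20 (2008), 469–503; arXiv:math/0405492.

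[PS] M. van der Put and M. F. Singer, *Galois Theory of Linear Differential Equations*, Grundlehren Math. Wiss. 328, Springer, 2003.

[SY] Y.-T. Siu and S.-K. Yeung, *Defects for ample divisors of abelian varieties, Schwarz lemma, and hyperbolic hypersurfaces of low degrees*, Amer. J. Math. 119 (1997), 1139–1172; Addendum, 125 (2003), 441–448.

[W] Z. Wang, *Holomorphic maps from $\mathbb C^p$ into semi-abelian varieties*, arXiv:2609.05768.

[Y] K. Yamanoi, *Holomorphic curves in abelian varieties and intersections with higher codimensional subvarieties*, Forum Math. 16 (2004), 749–788.
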